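\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\GN}{\mathcal{GN}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Cartan Pairs and Monomial Matrices]
{Cartan Pairs and Monomial Representations of Inverse Semigroups}
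\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsig, Fuller and Pitts proved that Cartan pairs of von Neumann
algebras, separably acting or not, are classified by extensions of
Cartan inverse monoids. We give a short proof of their theorem. A
transversal for the extension represents it by monomial matrices over
an abelian von Neumann algebra. In this representation the conditional
expectation is the passage to the diagonal, and the Cartan axioms can
be read from the matrix entries.
\end{abstract}

\maketitle

\section{Introduction}

The simplest Cartan MASA is the diagonal of a matrix algebra, and the
partial isometries normalizing it are monomial: they have at most one
non-zero entry in each row and column. Feldman and Moore~\cite{FM}
showed that every separably acting Cartan pair $(\M,\D)$ resembles
this example, with matrices replaced by functions on a measured
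equivalence relation and the product twisted by a cocycle. Donsig,
Fuller and Pitts~\cite{DFP} removed both the points and the
separability. Their invariant is an extension of inverse semigroups
\[\P\hookrightarrow\G\xrightarrow{q}\S,\]
in which $\G$ consists of the partial isometries normalizing $\D$ and
$\P$ of those lying in $\D$. They proved that $\S$ is what they call a
Cartan inverse monoid, that the extension determines the pair, and
that every extension of a Cartan inverse monoid occurs
\cite[Proposition~3.5 and Theorems~3.8, 5.11, 5.12]{DFP}.

Most of the work lies in the last assertion. The proof in~\cite{DFP}
constructs an order preserving section of $q$, shows that a
$\D$-valued kernel is positive, and forms the corresponding Hilbert
module. It then shows that a twisted action of $\G$ on the module is
bounded and adjointable, and induces this action to a Hilbert space.
Further arguments establish that the image of $\D$ is weakly closed,
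that there is a faithful expectation onto it, and that it is maximal
abelian. The same authors follow this plan for Cartan triples
in~\cite{Triples}. Renault~\cite{Renault} takes another route: he uses
non-commutative Stone duality to convert the extension into a twisted
\'etale groupoid, and recovers a Cartan pair from the convolution
algebra. For separable preduals, Chakraborty~\cite{Chakraborty} treats
more general regular inclusions by passing from inverse semigroups to
measured groupoids.

The purpose of this paper is to prove the whole classification without
sections, kernels, Hilbert modules or groupoids. Each $v\in\G$
dominates a greatest element $\Delta(v)$ of $\P$. We choose a maximal
set $B\subseteq\G$ such that $1\in B$ and $\Delta(a^\dag b)=0$ for
distinct $a,b\in B$, and send $v$ to the matrix
\[\lambda(v)=\bigl[\Delta(a^\dag vb)\bigr]_{a,b\in B}.\]
One short lemma, Lemma~\ref{L: expand}, shows that the entries in any
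row or column have orthogonal supports and that $\lambda$ is
multiplicative. There is therefore no positivity or norm estimate to
prove. The algebra $\D$ acts diagonally, and the expectation, being
the passage to the diagonal, is automatically faithful and normal. A
single matrix entry suffices to check that $\D$ is a MASA
(Theorem~\ref{T: Cartan}), and a second use of Lemma~\ref{L: expand}
identifies the normalizers (Theorem~\ref{T: recover}). That the
extension determines the pair is Theorem~\ref{T: unique}; we prove it
by observing that the closed span of the graph of an equivalence is
the graph of an isomorphism. Corollary~\ref{C: main} collects these
results.

Several ingredients are borrowed. The map $\Delta$ comes from
\cite[Section~5.1]{DFP} and rests on Leech's fixed point
idempotents~\cite{Leech}. The statements in Section~\ref{S: pair} are
from~\cite{DFP}, as is the construction of joins given there. A
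maximal family like $B$ is used in the proof of
\cite[Proposition~4.6]{DFP} to build a section. Inside a given Cartan
pair, such a family is a basis in the spirit of Pimsner and
Popa~\cite{PP}, and the resulting expansions are studied by
Mercer~\cite{Mercer} and by Cameron, Pitts and Zarikian~\cite{CPZ};
see also~\cite{Triples}. The formula for $\lambda$ imitates the
monomial form of an induced representation and the matrix form of a
twisted crossed product~\cite{ZM}. What we add is the observation that
the expansion is available in the abstract extension, before $\M$
exists, and can be used to define $\M$. Beyond the standard facts
recalled below, the proofs are self-contained.

\section{Preliminaries}\label{S: prelim}

We fix terminology and introduce the map $\Delta$.

\subsection{Von Neumann algebras}
We use the following facts, for which see~\cite{Takesaki}. A
$*$-isomorphism of von Neumann algebras is normal, and a normal
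$*$-homomorphism has weak-$*$ closed range. Partial isometries with
pairwise orthogonal initial spaces and pairwise orthogonal ranges sum
strong-$*$ to a partial isometry.

An abelian von Neumann algebra $\D$ is the linear span of its partial
isometries, and is canonically the algebra of continuous functions on
the Stone space of its projection lattice $\Proj(\D)$. The spaces
arising in this way are exactly the hyperstonean ones. By Stone
duality, an isomorphism $\Proj(\D_1)\to\Proj(\D_2)$ extends uniquely
to a $*$-isomorphism $\D_1\to\D_2$. If $f$ is the support projection
of $d\in\D$ and $h\in\D$, then $hd=0$ if and only if $hf=0$.

\subsection{Inverse semigroups}
Our reference is Lawson~\cite{Lawson}. We write $s^\dag$ for the
inverse of $s$ in an inverse semigroup $\S$, and $\E(\S)$ for the
commutative semigroup of idempotents. The relation $s\le t$ means that
$s=te$ for some idempotent $e$. Equivalently, $s=e't$ for some
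idempotent $e'$; equivalently, $s=ts^\dag s$. This partial order is
preserved by products, inverses and homomorphisms. When $\S$ has a
zero, $s$ and $t$ are \emph{orthogonal} if $s^\dag t=ts^\dag=0$.

Elements $s,t$ are \emph{Munn related} if $ses^\dag=tet^\dag$ for all
$e\in\E(\S)$, and $\S$ is \emph{fundamental} if this forces $s=t$. The
Munn relation is always a congruence, the quotient by it is
fundamental, and the quotient map is a bijection on idempotents.

\begin{definition}[\cite{DFP}]
A \emph{Cartan inverse monoid} is a fundamental inverse monoid $\S$
with zero in which any two elements have a meet, any pairwise
orthogonal family has a join, and $\E(\S)$ is a Boolean algebra with
hyperstonean Stone space.
\end{definition}

Given such an $\S$, let $\D$ be the abelian von Neumann algebra with
$\Proj(\D)=\E(\S)$, and let $\P$ be the set of partial isometries in
$\D$. For $s\in\S$, the map $e\mapsto s^\dag es$ is an isomorphism of
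$\Proj(\D ss^\dag)$ onto $\Proj(\D s^\dag s)$. Composing its extension
with $d\mapsto dss^\dag$ gives a normal $*$-homomorphism
\[\beta_s:\D\to\D s^\dag s\quad\text{with}\quad
\beta_s(e)=s^\dag es\quad(e\in\Proj(\D)).\]

\begin{definition}\label{D: ext}
An \emph{extension} $\P\hookrightarrow\G\xrightarrow{q}\S$ consists of
an inverse semigroup $\G$ containing $\P$ as a subsemigroup and a
surjective homomorphism $q:\G\to\S$ such that
\begin{enumerate}
\item $q^{-1}(\E(\S))=\P$, and $q(p)=p^*p$ for $p\in\P$;
\item $v^\dag pv=\beta_{q(v)}(p)$ for $v\in\G$ and $p\in\P$.
\end{enumerate}
Two extensions are \emph{equivalent} if there are isomorphisms
$\alpha:\G_1\to\G_2$ and $\theta:\S_1\to\S_2$ such that
$q_2\circ\alpha=\theta\circ q_1$ and $\alpha$ agrees on $\P_1$ with the
$*$-isomorphism $\D_1\to\D_2$ extending $\theta|_{\E(\S_1)}$.
\end{definition}

\begin{remark}
Condition (b) says that $\P$ carries its natural $\S$-module structure
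in the sense of Lausch~\cite{Lausch}. It is used tacitly in
\cite[Section~5.1]{DFP} and is explicit in
\cite[Section~1.2]{Renault}. The classification requires it. Indeed,
let $\G$ be the monomial partial isometries in $M_2(\mathbb C)$ and
embed $\P\subseteq\mathbb C^2$ by $(z,w)\mapsto z\oplus\overline w$.
Then (a) holds but the scalar $(i,i)$ is not central in $\G$, which
cannot happen for a Cartan pair.
\end{remark}

Here are some consequences of (a) alone. The idempotents of $\G$ are
the projections of $\D$, and $q$ fixes them. Hence
$vev^\dag=q(v)eq(v)^\dag$ for every projection $e$. The projections
$1$ and $0$ are the unit and zero of $\G$, and $q(v)=0$ only for
$v=0$. Moreover,
\begin{equation}\label{E: coset}
q(v)\le q(w)\quad\Longleftrightarrow\quad v\in w\P.
\end{equation}
For if $q(v)\le q(w)$, then $q(w^\dag v)$ is idempotent and
$vv^\dag\le ww^\dag$, so $v=w(w^\dag v)\in w\P$; the converse is
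clear. Since $\S$ is fundamental, we also have
\begin{equation}\label{E: Munn}
q(v)=q(w)\quad\Longleftrightarrow\quad
v\text{ and }w\text{ are Munn related}.
\end{equation}
Thus any isomorphism $\alpha:\G_1\to\G_2$ descends to an isomorphism
$\S_1\to\S_2$ which agrees with $\alpha$ on idempotents. It follows
that \emph{two extensions are equivalent precisely when some
isomorphism $\G_1\to\G_2$ agrees on $\P_1$ with a $*$-isomorphism of
$\D_1$ onto $\D_2$.}

\begin{lemma}\label{L: Delta}
In any extension, $\Delta(v):=v\,(q(v)\wedge1)$ is the greatest
element of $\P$ below $v$. For $v,w\in\G$ and $p\in\P$,
\[\Delta(v^\dag)=\Delta(v)^*,\qquad \Delta(vp)=\Delta(v)p,\qquad
\Delta(w^\dag vw)=w^\dag\Delta(v)w.\]
\end{lemma}

\begin{proof}
The element $q(\Delta(v))=q(v)\wedge1$ is idempotent, so
$\Delta(v)\in\P$. If $p\in\P$ and $p\le v$, then
$p^*p=q(p)\le q(v)\wedge1$, so $p=vp^*p\le\Delta(v)$.

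The first identity holds because inversion preserves both $\P$ and the
order. Put $x=\Delta(vp)$ and $y=\Delta(w^\dag vw)$. Since
$\Delta(v)p$ and $w^\dag\Delta(v)w$ are elements of $\P$ below $vp$
and $w^\dag vw$ respectively, they lie below $x$ and $y$ respectively.
On the other hand, $xp^*$ and $wyw^\dag$ are elements of $\P$ below
$v$, hence below $\Delta(v)$. Therefore $x=(xp^*)p\le\Delta(v)p$ and
$y=w^\dag(wyw^\dag)w\le w^\dag\Delta(v)w$.
\end{proof}

\section{From Cartan pairs to extensions}\label{S: pair}

In this section we attach an extension to a Cartan pair and show that
it is a complete invariant.

For a MASA $\D$ in a von Neumann algebra $\M$, let $\GN(\M,\D)$ be the
set of partial isometries $v\in\M$ with $v\D v^*\subseteq\D$ and
$v^*\D v\subseteq\D$. This is an inverse monoid with $v^\dag=v^*$,
whose idempotents are the projections of $\D$. The pair $(\M,\D)$ is a
\emph{Cartan pair} if $\GN(\M,\D)$ has weak-$*$ dense span in $\M$ and
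there is a faithful normal conditional expectation $E:\M\to\D$. An
\emph{isomorphism} of Cartan pairs is a $*$-isomorphism
$\M_1\to\M_2$ carrying $\D_1$ onto $\D_2$.

Fix a Cartan pair, and put $\G=\GN(\M,\D)$ and $\P=\G\cap\D$. Let
$q:\G\to\S$ be the quotient by the Munn relation, and use $q$ to
identify $\Proj(\D)$ with $\E(\S)$.

\begin{lemma}\label{L: E}
For $v\in\G$, $E(v)$ is the greatest element of $\P$ below $v$.
\end{lemma}

\begin{proof}
Let $f$ be the support of $E(v)$ and let $d\in\D$. Applying $E$ to
$dv=v(v^*dv)$ gives $dE(v)=E(v)(v^*dv)$, so $df=(v^*dv)f$. Hence
$dvf=v(v^*dv)f=vfd$. As $\D$ is a MASA, $vf\in\P$, and so
$vf=E(vf)=E(v)$. If $e$ is any projection of $\D$ with $ve\in\P$, then
$ve=E(ve)=E(v)e\le E(v)$.
\end{proof}

\begin{proposition}\label{P: ext}
$\S$ is a Cartan inverse monoid, and
$\P\hookrightarrow\G\xrightarrow{q}\S$ is an extension in which
$\Delta=E|_\G$. If $(v_i)$ is a pairwise orthogonal family in $\G$,
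then $\sum_iv_i\in\G$ and
\begin{equation}\label{E: join}
q\Bigl(\sum_iv_i\Bigr)=\bigvee_iq(v_i).
\end{equation}
\end{proposition}

\begin{proof}
The monoid $\S$ is fundamental, and $\E(\S)=\Proj(\D)$ has
hyperstonean Stone space. Each $p\in\P$ is Munn related to $p^*p$.
Conversely, if $v$ is Munn related to a projection $f$, then $vv^*=f$
and $ve=(vev^*)v=efv=ev$ for all $e\in\Proj(\D)$, so $v\in\D$. This
proves (a) of Definition~\ref{D: ext}. Condition (b) holds because the
$*$-homomorphisms $d\mapsto v^*dv$ and $\beta_{q(v)}$ agree on
projections.

Next let $s=q(v)$, $t=q(w)$ and $f=q(E(v^*w))$. By Lemma~\ref{L: E},
$f$ is an idempotent below $s^\dag t$, so $sf\le s$ and
$sf\le ss^\dag t\le t$. Suppose $r\le s$ and $r\le t$, and put
$e=r^\dag r\le s^\dag t$. Then $q(v^*we)=e$, so $v^*we\in\P$ and hence
$v^*we\le E(v^*w)$. Applying $q$ gives $e\le f$, so $r=se\le sf$. Thus
$s\wedge t=sf$.

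An orthogonal family in $\S$ lifts to an orthogonal family in $\G$, so
joins exist once \eqref{E: join} is proved. The sum $u=\sum_iv_i$ is a
partial isometry. For $d\in\D$ and $i\ne k$ we have
$v_i^*dv_k=v_i^*v_k(v_k^*dv_k)=0$, so $u^*du=\sum_iv_i^*dv_i\in\D$.
Likewise $udu^*\in\D$. Thus $u\in\G$, and $v_i=uv_i^*v_i\le u$. If
$q(v_i)\le q(w)$ for all $i$, then \eqref{E: coset} gives
$w^*v_i\in\D$ and $ww^*v_i=v_i$. Summing over $i$ yields $w^*u\in\P$
and $u=w(w^*u)$, so $q(u)\le q(w)$. This proves \eqref{E: join}.

Finally, $\Delta=E|_\G$ by Lemmas~\ref{L: Delta} and~\ref{L: E}.
\end{proof}

We call this the \emph{extension of} $(\M,\D)$. The next proof uses
the familiar principle that a $*$-homomorphism is injective if it
intertwines a faithful expectation with another expectation and is
injective on the range of the first.

\begin{theorem}\label{T: unique}
Two Cartan pairs $(\M_1,\D_1)$ and $(\M_2,\D_2)$ are isomorphic if and
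only if their extensions are equivalent. In fact, each equivalence
$\alpha:\G_1\to\G_2$ extends to an isomorphism of the pairs, and this
isomorphism is unitarily implemented when $\M_1$ and $\M_2$ are in
standard form.
\end{theorem}

\begin{proof}
An isomorphism of pairs restricts to an equivalence. Conversely, let
$\alpha$ be an equivalence, agreeing on $\P_1$ with the
$*$-isomorphism $\gamma:\D_1\to\D_2$. The graph of $\alpha$ is a
self-adjoint unital semigroup in $\M_1\oplus\M_2$, so its weak-$*$
closed span $\N$ is a von Neumann algebra.

Since $\alpha$ is an order isomorphism taking $\P_1$ onto $\P_2$,
Lemma~\ref{L: E} gives $E_2(\alpha(v))=\gamma(E_1(v))$ for
$v\in\G_1$. By linearity and normality, $E_2(y)=\gamma(E_1(x))$ for
all $(x,y)\in\N$. In particular,
\[E_2(y^*y)=\gamma(E_1(x^*x))\qquad\text{for all }(x,y)\in\N.\]
As $E_1$ and $E_2$ are faithful, both coordinate maps $\N\to\M_i$ are
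injective. Their ranges are weak-$*$ closed and contain $\G_i$, so
they are also surjective. Hence $\N$ is the graph of a $*$-isomorphism
$\Theta:\M_1\to\M_2$ extending $\alpha$. Since $\P_i$ spans $\D_i$, we
have $\Theta(\D_1)=\D_2$. The last assertion holds because every
$*$-isomorphism between von Neumann algebras in standard form is
unitarily implemented~\cite[Theorem~2.3]{Haagerup}.
\end{proof}

\section{Representing an extension by matrices}\label{S: rep}

Let $\P\hookrightarrow\G\xrightarrow{q}\S$ now be an arbitrary
extension of a Cartan inverse monoid. We first find a substitute for a
set of coset representatives of $\P$ in $\G$, and then use it to write
left multiplication as a matrix.

\subsection{Transversals}

\begin{definition}\label{D: transversal}
A set $B\subseteq\G$ is a \emph{transversal} if
\begin{enumerate}
\item $1\in B$, and $\Delta(a^\dag b)=0$ for distinct $a,b\in B$;
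\item the only $v\in\G$ with $\Delta(b^\dag v)=0$ for all $b\in B$ is
$v=0$.
\end{enumerate}
\end{definition}

Transversals exist. By Zorn's lemma there is a set $B$ which is
maximal subject to (a). If $\Delta(b^\dag v)=0$ for all $b\in B$, then
$v\in B$ by maximality, and so $v^\dag v=\Delta(v^\dag v)=0$. (It does
no harm that $0\in B$.) Fix a transversal $B$.

\begin{lemma}\label{L: expand}
Let $v\in\G$, and for $b\in B$ put $p_b=\Delta(b^\dag v)$ and
$e_b=p_b^*p_b$. Then $ve_b=bp_b$, and the projections $e_b$ are
pairwise orthogonal with sum $v^\dag v$. Consequently, for every
$u\in\G$,
\begin{equation}\label{E: Parseval}
\Delta(uv)=\sum_{b\in B}\Delta(ub)\,\Delta(b^\dag v),
\end{equation}
the sum converging strongly in $\D$.
\end{lemma}

\begin{proof}
From $p_b\le b^\dag v$ we obtain $e_b\le v^\dag v$,
$b^\dag bp_b=p_b$ and $bp_b\le v$. Hence
$bp_b=v(bp_b)^\dag(bp_b)=ve_b$. For $a\ne b$, Lemma~\ref{L: Delta} now
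gives
\[p_ae_b=\Delta(a^\dag ve_b)=\Delta(a^\dag bp_b)
=\Delta(a^\dag b)p_b=0,\]
so $e_ae_b=0$. The projection $r=v^\dag v-\sum_be_b$ satisfies
$\Delta(b^\dag vr)=p_br=0$ for all $b$. Thus $vr=0$, and
$r=v^\dag vr=0$. Finally,
\[\Delta(uv)=\Delta(uv)\,v^\dag v=\sum_b\Delta(uve_b)
=\sum_b\Delta(ubp_b)=\sum_b\Delta(ub)p_b.\qedhere\]
\end{proof}

\subsection{The monomial representation}
Represent $\D$ faithfully and normally as a von Neumann algebra on a
Hilbert space $\H$, and set
\[\K=\bigoplus_{b\in B}b^\dag b\,\H,\qquad
\rho(d)=\bigoplus_{b\in B}\beta_{q(b)}(d)\quad(d\in\D).\]
We regard the matrix entries $x_{ab}:b^\dag b\H\to a^\dag a\H$ of
$x\in\B(\K)$ as operators on $\H$, and write
$\diag(x)=\bigoplus_bx_{bb}$. The map $\rho$ is a unital normal
representation of $\D$ on $\K$. It is faithful because
$\rho(d)_{11}=d$.

\begin{theorem}\label{T: rep}
For each $v\in\G$ there is a partial isometry $\lambda(v)$ on $\K$
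with entries
\[\lambda(v)_{ab}=\Delta(a^\dag vb).\]
The map $\lambda$ is an injective homomorphism, and for $v\in\G$ and
$p\in\P$,
\[\lambda(v^\dag)=\lambda(v)^*,\qquad
\diag(\lambda(v))=\rho(\Delta(v)),\qquad \lambda(p)=\rho(p).\]
\end{theorem}

\begin{proof}
Since $\Delta(a^\dag vb)\le a^\dag vb$, we may view $\Delta(a^\dag vb)$
as a partial isometry from the $b$-th summand of $\K$ to the $a$-th.
By Lemma~\ref{L: expand} applied to $vb$, the entries in column $b$
have pairwise orthogonal supports in $\D$. The same holds in row $a$,
because $\Delta(a^\dag vb)^*=\Delta(b^\dag v^\dag a)$. As operators on
$\K$, these partial isometries therefore have pairwise orthogonal
initial spaces and pairwise orthogonal ranges. Let $\lambda(v)$ be
their sum. Then $\lambda(v^\dag)=\lambda(v)^*$, and by
\eqref{E: Parseval},
\[\lambda(uv)_{ac}=\sum_b\Delta(a^\dag ub)\,\Delta(b^\dag vc)
=(\lambda(u)\lambda(v))_{ac}.\]

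The diagonal entries of $\lambda(v)$ are
$\Delta(b^\dag vb)=b^\dag\Delta(v)b=\beta_{q(b)}(\Delta(v))$, as
claimed. For $p\in\P$ we have $pb=b(b^\dag pb)$, so
$\lambda(p)_{ab}=\Delta(a^\dag b)\,b^\dag pb=0$ when $a\ne b$. Thus
$\lambda(p)=\rho(p)$.

If $\lambda(v)=\lambda(w)$, then $\lambda(v^\dag v)=\lambda(v^\dag w)$,
and the $(1,1)$ entries give $v^\dag v=\Delta(v^\dag w)\le v^\dag w$.
Hence $v\le vv^\dag w\le w$. By symmetry, $v=w$.
\end{proof}

\section{The Cartan pair of an extension}\label{S: Cartan}

Keep the notation of Section~\ref{S: rep}. Let $\M_\lambda$ be the
weak-$*$ closed span of $\lambda(\G)$, and let $\D_\lambda=\rho(\D)$.
Both are von Neumann algebras. The partial isometries of $\D_\lambda$
form the set $\lambda(\P)$, so $\D_\lambda\subseteq\M_\lambda$. We
show that $(\M_\lambda,\D_\lambda)$ is a Cartan pair whose extension
is the given one.

\subsection{The Cartan axioms}
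Every $x\in\M_\lambda$ satisfies
\begin{equation}\label{E: entries}
x_{ab}\in\D,\qquad \diag(x)=\rho(x_{11}),\qquad
\diag(\lambda(b)^*x)=\rho(x_{b1})\qquad(a,b\in B).
\end{equation}
Indeed, these statements hold for $x\in\lambda(\G)$ by
Theorem~\ref{T: rep}, and they pass to linear combinations and
weak-$*$ limits.

\begin{theorem}\label{T: Cartan}
$(\M_\lambda,\D_\lambda)$ is a Cartan pair, with expectation
$E=\diag|_{\M_\lambda}$.
\end{theorem}

\begin{proof}
The map $\diag$ is a normal conditional expectation of $\B(\K)$ onto
the block diagonal operators. It is faithful, since a positive
operator with zero diagonal blocks is zero. It fixes $\D_\lambda$, and
by \eqref{E: entries} it maps $\M_\lambda$ into $\D_\lambda$. So $E$
is a faithful normal conditional expectation onto $\D_\lambda$. Since
$v^\dag\P v\subseteq\P$ for all $v\in\G$, the elements of
$\lambda(\G)$ normalize $\D_\lambda$, and their span is dense by
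definition.

It remains to show that $\D_\lambda$ is a MASA. Suppose
$x\in\M_\lambda$ commutes with $\D_\lambda$. Let $a\ne b$, and let
$f\le b^\dag b$ be the support of $x_{ab}\in\D$. For $e\in\Proj(\D)$,
the $(a,b)$ entry of $\rho(e)x=x\rho(e)$ reads
$(a^\dag ea)x_{ab}=x_{ab}(b^\dag eb)$, and therefore
\[(fa^\dag)e(af)=(fb^\dag)e(bf).\]
By \eqref{E: Munn}, $q(fa^\dag)=q(fb^\dag)$, so
$q(fa^\dag b)=q(fb^\dag b)=f$. Thus $fa^\dag b$ belongs to $\P$ and
lies below $a^\dag b$. Since $\Delta(a^\dag b)=0$, we get
$fa^\dag b=0$, and so $f=0$. Hence $x$ is diagonal, and
$x=E(x)\in\D_\lambda$.
\end{proof}

\subsection{Recovering the extension}

\begin{theorem}\label{T: recover}
We have $\lambda(\G)=\GN(\M_\lambda,\D_\lambda)$, and $\lambda$ is an
equivalence of $\P\hookrightarrow\G\xrightarrow{q}\S$ with the
extension of $(\M_\lambda,\D_\lambda)$. Up to isomorphism, this pair
depends only on the equivalence class of the given extension, and not
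on $B$ or $\H$.
\end{theorem}

\begin{proof}
Let $\lambda(\P)\hookrightarrow\G'\xrightarrow{q'}\S'$ be the
extension of $(\M_\lambda,\D_\lambda)$. By Proposition~\ref{P: ext},
its map $\Delta$ is the restriction of $E$. We claim that $\lambda(B)$
is a transversal for it. Condition (a) of
Definition~\ref{D: transversal} holds because
$E(\lambda(a)^*\lambda(b))=\rho(\Delta(a^\dag b))$. For (b), suppose
$E(\lambda(b)^*u)=0$ for all $b\in B$. By \eqref{E: entries},
$u_{b1}=0$ for all $b$. Hence $E(u^*u)=\rho((u^*u)_{11})=0$, and
$u=0$.

Now let $u\in\G'$. Lemma~\ref{L: expand}, applied in $\G'$, writes
$u=\sum_bue_b$, where the terms are pairwise orthogonal and
$ue_b\in\lambda(b)\lambda(\P)$. Write $ue_b=\lambda(v_b)$ with
$v_b\in\G$. Since $\lambda$ is injective, the $v_b$ are pairwise
orthogonal, so there is $w\in\G$ with $q(w)=\bigvee_bq(v_b)$. By
\eqref{E: coset}, $v_b\in w\P$, and hence
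$q'(ue_b)\le q'(\lambda(w))$ for all $b$. Then \eqref{E: join} gives
$q'(u)\le q'(\lambda(w))$, that is,
\[u\in\lambda(w)\lambda(\P)\subseteq\lambda(\G).\]

Thus $\lambda$ is an isomorphism of $\G$ onto $\G'$. It agrees on $\P$
with the $*$-isomorphism $\rho:\D\to\D_\lambda$, so it is an
equivalence. The last assertion follows from Theorem~\ref{T: unique}.
\end{proof}

Combining Proposition~\ref{P: ext} with Theorems~\ref{T: unique},
\ref{T: Cartan} and~\ref{T: recover}, we obtain the classification.

\begin{corollary}[Donsig--Fuller--Pitts]\label{C: main}
Assigning to each Cartan pair its extension gives a bijection between
isomorphism classes of Cartan pairs and equivalence classes of
extensions of Cartan inverse monoids.
\end{corollary}

\subsection{Comparison with the reproducing kernel model}
Theorems~5.11 and~5.12 of~\cite{DFP} are phrased for a particular
representation of $\G$. Although Corollary~\ref{C: main} does not need
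it, we check that this representation is unitarily equivalent to
$\lambda$. Those theorems then follow exactly as stated.

The representation in question depends on $\H$ and on an order
preserving map $j:\S\to\G$ with $q\circ j=\operatorname{id}$ and
$j(1)=1$. Its Hilbert space is densely spanned by vectors
$k_s\otimes\xi$, for $s\in\S$ and $\xi\in\H$, with inner product and
action
\[\langle k_s\otimes\xi,k_t\otimes\eta\rangle
=\langle\xi,(s^\dag t\wedge1)\eta\rangle,\qquad
v\cdot(k_s\otimes\xi)=k_{q(v)s}\otimes\sigma(v,s)\xi,\]
where $\sigma(v,s)=j(q(v)s)^\dag vj(s)\in\P$. The pair of~\cite{DFP}
consists of the von Neumann algebras generated by the images of $\G$
and $\E(\G)$.

Let $V:\H\to\K$ be the inclusion of the summand indexed by $1$, so
that $V^*\lambda(v)V=\Delta(v)$ and $\lambda(p)V=Vp$. Given
$s,t\in\S$, put $f=s^\dag t\wedge1$. Then $f\le s^\dag s$ and
$sf\le t$, so $sf=tf$. As $j$ preserves order,
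$j(s)f=j(sf)=j(tf)=j(t)f$, whence
\[\Delta(j(s)^\dag j(t))=j(s)^\dag j(t)f=j(s)^\dag j(s)f=f.\]
Therefore $U(k_s\otimes\xi)=\lambda(j(s))V\xi$ defines an isometry
into $\K$. For $b\in B$ we have $b\in j(q(b))\P$, so the range of $U$
contains $\lambda(b)V\H$, which is the $b$-th summand of $\K$. Thus
$U$ is unitary. Finally, the identity $vj(s)=j(q(v)s)\sigma(v,s)$
shows that $U$ intertwines the action of $v$ with $\lambda(v)$. Hence
$U$ carries the pair of~\cite{DFP} onto $(\M_\lambda,\D_\lambda)$,
whatever the choice of $j$.

\end{document}
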